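\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Simultaneous search with imperfectly correlated admissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Optimal application portfolios can be computed efficiently when admissions are independent and when one score determines all of them. We solve the case in between, in which each college applies a cutoff to its own noisy signal of the student's score. If the signal distribution has the monotone likelihood ratio property, an exactly optimal portfolio can be found in polynomial time, for any utilities and any cost that depends on the number of applications. Applications have diminishing returns, and optimal portfolios of consecutive sizes can be chosen to interlace. If the signal increases with the score only in the sense of first-order stochastic dominance, the problem is NP-hard.
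\end{abstract}
\noindent JEL-Classification: C61, D47, D81, D83.

\section{Introduction}

Students usually have to decide where to apply before they hear from any college. Fees restrict the number of applications, and many centralized mechanisms cap the length of the submitted list \citep{hk}. The resulting portfolio problem has been solved in two polar cases. \citet{cs} show that a greedy algorithm is optimal when admissions are independent. \citet{as} give a dynamic program for the case in which every college compares the same score to its cutoff. However, colleges that read the same file tend to agree without always agreeing. For such imperfect correlation, no efficient exact algorithm has, to our knowledge, been available, even with normally distributed noise.

We provide one. In our model, a student is uncertain about her score. Each college observes a conditionally independent signal of it and admits her if the signal clears the college's cutoff. The signals come from a common family with the monotone likelihood ratio property (MLRP), as in the two-college model of \citet{cls}. The prior, the cutoffs and the utilities are arbitrary, so the student need not prefer more selective colleges. Both polar cases are included. Our main result is that an optimal portfolio can be computed in polynomial time.

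Secondly, we show that applications have diminishing returns and that optimal portfolios of consecutive sizes can be chosen to interlace. Thus, at any level of noise, an additional application weakly extends the portfolio at both ends. Thirdly, the likelihood ratio property is essential: if it is weakened to first-order stochastic dominance, the problem becomes NP-hard.

The difficulty is that every rejection leaves a trace in the student's belief. Under independence rejections carry no information, and without noise only the rejection at the lowest cutoff matters. With noise, a dynamic program has to track exponentially many beliefs. We therefore ask a different question: what is the cheapest lottery over portfolios that does at least as well as a given distribution of outcomes? Think of the lottery as a population of identical students. It turns out to be optimal to let them take turns applying. This rule evaluates a convex cost function in polynomial time, and convex optimization then yields an optimal deterministic portfolio.

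We build on the literature on simultaneous search. Correlated admissions were studied by \citet{shorrer} and \citet{as}, who identify how the bad news in a rejection makes safety schools attractive. Proposition \ref{prop:news} is a counterpart of their bad-news effect, and Appendix \ref{sec:relation} compares the two analyses. \citet{kort} add behavioral biases to the noiseless model. Under independence, \citet{kh} study college-specific fees and \citet{mnpr} study general prize distributions; both obtain hardness results and approximation schemes. Under arbitrary correlation, the greedy algorithm guarantees a fraction $1-1/e$ of the optimum with a given number of applications \citep{nwf}, and it is NP-hard to do better \citep{feige}. \citet{cgh} describe how correlation obstructs the estimation of preferences from constrained lists.

Our method draws on three ideas. Treating an application as a choice among outcome lotteries is common in empirical work \citep{ags}. Taking turns is the systematic sampling of \citet{madow}. Finally, \citet{lovasz} and \citet{hajek} use such one-parameter randomizations to extend submodular and multimodular functions to convex ones. Their arguments hold the selection probabilities fixed and rest on cardinal inequalities. Ours holds the outcome distribution fixed and needs only the signs of marginal gains.

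Section \ref{sec:model} sets up the model. Section \ref{sec:marginal} studies how bad news affects a single application decision. Section \ref{sec:optimal} characterizes the cheapest lottery and derives the algorithm, and Section \ref{sec:hard} contains the hardness result. The proofs are collected in Appendix \ref{sec:proofs}.

\section{The Model}\label{sec:model}

\textbf{Colleges:}
A student faces colleges $\mathcal C=\{1,\dots,m\}$ with utilities $v_1\ge\dots\ge v_m\ge v_{m+1}:=0$. She applies to a portfolio $S\subseteq\mathcal C$ and takes her best offer, or an outside option worth zero. We write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$.

\textbf{Admissions:}
Her score $s\in\Theta\subseteq\mathbb R$ has prior $\pi$. Conditional on $s$, the colleges decide independently. College $j$ admits her with probability $p_j(s)$ and rejects her with probability $q_j(s)=1-p_j(s)$.

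\begin{ass}[Monotone likelihood ratios]\label{ass}
Each $p_j$ is nondecreasing. The colleges can be linearly ordered from hardest to easiest such that, whenever $i$ is harder than $j$, we have $p_i\le p_j$ and, for all $s<s'$,
\begin{equation}\label{eq:mlr}
p_j(s')p_i(s)\le p_j(s)p_i(s')\quad\text{and}\quad q_j(s')q_i(s)\le q_j(s)q_i(s').
\end{equation}
\end{ass}

We fix one such order, which need not be related to the utilities, and maintain the assumption until Section \ref{sec:hard}.

Assumption \ref{ass} holds if college $j$ admits when its signal is at least $\tau_j$ and the signal density $\phi$ has the MLRP, that is, $\phi(\sigma|s')\phi(\sigma'|s)\le\phi(\sigma|s)\phi(\sigma'|s')$ for $\sigma<\sigma'$ and $s<s'$.\footnote{Let $\tau_i\ge\tau_j$. Integrating over $\tau_j\le\sigma<\tau_i\le\sigma'$ gives the first inequality in \eqref{eq:mlr}, integrating over $\sigma<\tau_j\le\sigma'<\tau_i$ gives the second, and integrating over $\sigma<\tau_j\le\sigma'$ gives monotonicity.}
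This covers a score plus normal, logistic or any other log-concave noise. The assumption also holds for constant $p_j$, as in \citet{cs}, and for $p_j(s)=\mathbf 1\{s\ge\tau_j\}$, as in \citet{as}.

\textbf{Payoffs:}
Let $u(S|s)$ be the expected utility of the best offer given $s$. The probability of an offer from one of the colleges $1,\dots,j$ is
\[
F_j(S)=1-\int\prod_{i\in S,\ i\le j}q_i\,d\pi ,
\]
and expected utility is
\begin{equation}\label{eq:U}
U(S)=\int u(S|s)\,d\pi=\sum_{j=1}^m(v_j-v_{j+1})F_j(S).
\end{equation}
A portfolio is optimal for budget $k$ if it attains $W(k)=\max_{|S|\le k}U(S)$. A student with a nondecreasing application cost $c(|S|)$ can solve this problem for each $k$ and compare the values $W(k)-c(k)$.

\section{The Marginal Application}\label{sec:marginal}

In this section each application costs one util. The results hold for all nonnegative utilities, and we will later apply them to auxiliary ones.

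\subsubsection*{Beliefs and bad news}

It is convenient not to normalize beliefs. A belief is a finite measure $\mu$ on $\Theta$, and a rejection by $j$ turns it into $q_j\mu$. The net payoff of $S$ is
\[
N(S|\mu)=\int u(S|s)\,d\mu-|S| .
\]

\begin{definition}
We write $\mu'\preceq\mu$ if $\mu'=\rho\mu$ for a nonincreasing function $\rho:\Theta\to[0,1]$. We use the same notation for functions of the score.
\end{definition}

That is, $\mu'$ results from $\mu$ through bad news. The relation is transitive and is preserved when both sides are multiplied by the same function. Assumption \ref{ass} gives
\begin{equation}\label{eq:order}
q_j\preceq q_i\preceq 1\qquad\text{whenever $j$ is easier than $i$},
\end{equation}
where we take $\rho=q_j/q_i$ if $q_i>0$ and $\rho=0$ otherwise.

\subsubsection*{Swaps}

The gain from replacing a college by a less preferred one cannot turn from negative to positive as the score rises, whatever else is in the portfolio.

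\begin{lem}\label{lem:swap}
Let $a,b\notin T$, $v_a\ge v_b$, and $D(s)=u(T+b|s)-u(T+a|s)$. If $D(s)<0$, then $D(s')\le0$ for all $s'>s$.
\end{lem}

The gain from several simultaneous swaps can change sign many times. Nevertheless, we can compare the two portfolios if one of them is optimal.

\begin{definition}
Portfolio $S$ leads portfolio $O$ if, for every $j$,
\[
|S\cap\{1,\dots,j\}|-|O\cap\{1,\dots,j\}|\in\{0,1\}.
\]
\end{definition}

In words, the colleges on which the portfolios disagree belong alternately to $S$ and to $O$, starting with $S$.

\begin{lem}\label{lem:lead}
If $O$ maximizes $N(\cdot|\mu)$, $S$ leads $O$, and $\mu'\preceq\mu$, then $N(O|\mu')\ge N(S|\mu')$.
\end{lem}

\subsubsection*{The gain from applying}

Take a set $J$ of colleges and a college $e\notin J$ with $v_e\ge v_j$ for all $j\in J$. Let $V_J(\mu)=\max_{T\subseteq J}N(T|\mu)$. If the student reoptimizes within $J$, her gain from applying to $e$ is
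\begin{equation}\label{eq:G}
\begin{aligned}
G_e(\mu;J)&=\max_{T\subseteq J}N(T+e|\mu)-V_J(\mu)\\
&=v_e\int p_e\,d\mu-1+V_J(q_e\mu)-V_J(\mu).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:news}
Let $\mu'\preceq\mu$.
\begin{itemize}
\item[a)] If $G_e(\mu;J)\le0$, then $G_e(\mu';J)\le0$.
\item[b)] If $G_e(\mu';J)\ge0$, then $G_e(\mu;J)\ge0$.
\end{itemize}
\end{prop}

Hence, bad news never turns an unprofitable application to the best remaining college into a profitable one, even though it may change the entire rest of the portfolio.

\section{Optimal Portfolios}\label{sec:optimal}

We now let the student randomize over portfolios. A lottery reaches the target $g\in\mathbb R^m$ if $\mathbb E F_j(S)\ge g_j$ for all $j$. Its cost is $\mathbb E|S|$. A target is feasible if some lottery reaches it, which is the case if and only if $g_j\le F_j(\mathcal C)$ for all $j$.

\subsubsection*{Taking turns}

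For $x\in[0,1]^m$, let $y_j=x_1+\dots+x_j$ and $y_0=0$. The round-robin lottery draws a ticket $t$ uniformly from $(0,1]$ and applies to
\[
S_x(t)=\{j:\ (y_{j-1},y_j]\text{ contains a point of }t+\mathbb Z\}.
\]
Picture the tickets on a circle. Each college receives an arc of length $x_j$ that starts where the previous arc ended. The lottery costs $y_m$ and uses at most $m+1$ portfolios, each of size $\lfloor y_m\rfloor$ or $\lceil y_m\rceil$. If $t<t'$, then $S_x(t)$ leads $S_x(t')$. We write $F_j(x)=\int_0^1F_j(S_x(t))\,dt$, and we call college $j$ full if $x_j=1$ and empty if $x_j=0$.

\begin{definition}
The filling procedure for a feasible target $g$ starts from $x=0$ and has stages $j=1,\dots,m$. In stage $j$, as long as $F_j(x)<g_j$, it continuously raises $x_i$ for the easiest college $i\le j$ that is not full.
\end{definition}

\begin{example}
There are two equally likely scores. The admission probabilities at three colleges are $(0,0,1/2)$ at the low score and $(1/2,2/3,1)$ at the high score. With $v=(24,19,8)$, the best single application is $\{2\}$ and the best pair is $\{1,3\}$, so the greedy algorithm fails.

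A fair coin flip between $\{1,2\}$ and $\{3\}$ costs $3/2$ and yields $g=(1/8,5/24,7/12)$. For this target, the filling procedure returns $x=(1/2,1/4,5/8)$. The resulting lottery, shown in Table \ref{tab}, has the same outcome distribution and costs only $11/8$.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|ccc|}
\hline
Tickets & Portfolio & $F_1$ & $F_2$ & $F_3$\\ \hline
$(0,3/8]$ & $\{1,3\}$ & $1/4$ & $1/4$ & $3/4$\\
$(3/8,1/2]$ & $\{1\}$ & $1/4$ & $1/4$ & $1/4$\\
$(1/2,3/4]$ & $\{2\}$ & $0$ & $1/3$ & $1/3$\\
$(3/4,1]$ & $\{3\}$ & $0$ & $0$ & $3/4$\\ \hline
\end{tabular}
\caption{The round-robin lottery for $x=(1/2,1/4,5/8)$.}\label{tab}
\end{table}

\subsubsection*{Characterization of the cheapest lottery}

\begin{prop}\label{prop:cheap}
For every feasible target, the round-robin lottery produced by the filling procedure reaches the target, and no lottery reaches it at a lower cost.
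\end{prop}

Intuitively, taking turns keeps the tickets in a queue that is ordered by optimism. A ticket that has just been rejected holds the worst belief and moves to the back. In the proof, we choose auxiliary utilities that make the marginal ticket indifferent about applying. By Proposition \ref{prop:news}, the tickets ahead of it are willing to apply and those behind it are willing to abstain. Every portfolio in the lottery is then optimal for the auxiliary utilities, which rules out a cheaper lottery.

\subsubsection*{Computation}

Proposition \ref{prop:cheap} lets us test whether a target can be reached at cost at most $k$. These targets form a convex set, on which \eqref{eq:U} is a linear objective. Moreover, a round-robin lottery that respects an integer budget on average respects it for every ticket. This leads to our main result.

\begin{prop}\label{prop:alg}
Let $\Theta$ be finite and let $\pi$, $p$ and $v$ be rational. For every budget $k$, a deterministic algorithm finds an optimal portfolio in time polynomial in the length of the input.
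\end{prop}

The number of scores is part of the input. The algorithm accesses $\pi$ and $p$ only through the probabilities $F_j(S)$. With a continuous score and exact evaluations of these one-dimensional integrals, the same steps return a portfolio within $\varepsilon$ of $W(k)$. The number of evaluations and arithmetic operations is then polynomial in $m$, $\log(1/\varepsilon)$ and the encoding length of $v$.

\subsubsection*{Diminishing returns and hedging}

The following consequences hold for every prior.

\begin{cor}\label{cor}
\begin{itemize}
\item[a)] $W(k+1)-W(k)$ is nonincreasing in $k$.
\item[b)] If $W(k+1)>W(k)$, there are optimal portfolios $\{j_1<\dots<j_k\}$ and $\{j'_1<\dots<j'_{k+1}\}$ for budgets $k$ and $k+1$ such that
\[
j'_1\le j_1\le j'_2\le\dots\le j_k\le j'_{k+1}.
\]
\end{itemize}
\end{cor}

If the student prefers harder colleges, part b) says that her top application becomes weakly more ambitious and her last one weakly safer.

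\section{The Role of the Likelihood Ratio Property}\label{sec:hard}

One might expect that it suffices for higher scores and lower cutoffs to help. Suppose therefore that we keep Assumption \ref{ass} except for \eqref{eq:mlr}. The colleges can still be viewed as applying cutoffs to signals from a common family, but the signal now increases with the score only in the sense of first-order stochastic dominance.

\begin{prop}\label{prop:hard}
Without \eqref{eq:mlr}, finding an optimal portfolio for a given budget is strongly NP-hard, even if $p_j(s)$ is nondecreasing in both $j$ and $s$.
\end{prop}

Without \eqref{eq:mlr}, different colleges can be sensitive to unrelated ranges of scores. The student then wants to combine colleges whose sensitivities offset each other, which can encode a maximum cut problem.

\section{Conclusion}

We have shown that simultaneous search is tractable for all signal distributions with the MLRP, from independent admissions to a noiseless common score. The reason is that the cheapest way to reach any distribution of outcomes is to take turns. Consequently, models of application behavior can allow for imperfect correlation and still compute best responses in polynomial time.

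Our algorithm relies on the ellipsoid method, and we have not tried to optimize its running time. Whether there is a simple combinatorial algorithm remains open.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}

\subsection{Relation to \citet{as}}\label{sec:relation}

In the common-score model, \citet{as} show that bad news makes portfolios less aggressive and that cheaper applications widen them in both directions. They also compute the optimum in polynomial time. They discuss partially correlated decisions as an extension, but their recursion for the common-score model uses two properties that noise destroys.

First, a rejection at a low cutoff implies rejection at all higher cutoffs, so the relevant beliefs are indexed by single colleges. With noise they are indexed by sets of colleges, and need not be comparable. Our proof of Proposition \ref{prop:news} maintains comparability by constructing optimal portfolios that interlace.

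Second, without noise a college is useless if another one is both better and easier. With noise it offers a further chance of admission. This is why the filling procedure may return to a college that it has passed over.

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:swap}]
Let $\Phi(z|s)=\prod_{i\in T:\,v_i>z}q_i(s)$ be the probability that $T$ yields no offer above $z\ge0$. For $j\notin T$,
\[
u(T+j|s)-u(T|s)=p_j(s)I_j(s),\qquad I_j(s)=\int_0^{v_j}\Phi(z|s)\,dz .
\]
Thus $D=B-A$ with $A=p_aI_a$ and $B=p_bI_b$. If $b$ is harder than $a$, then $D\le0$ everywhere.

Let $b$ be easier than $a$, and let $s<s'$. For $z\le z'$, the function $\Phi(z|\cdot)$ equals $\Phi(z'|\cdot)$ times a nonincreasing function, so
\[
\Phi(z|s')\Phi(z'|s)\le\Phi(z|s)\Phi(z'|s').
\]
Integrating over $0\le z\le v_b\le z'\le v_a$ and adding $I_b(s)I_b(s')$ gives $I_b(s')I_a(s)\le I_b(s)I_a(s')$. Together with \eqref{eq:mlr}, this yields $B(s')A(s)\le B(s)A(s')$. Since $A,B\ge0$, we cannot have both $B(s)<A(s)$ and $B(s')>A(s')$.
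\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lead}]
List the colleges on which the portfolios disagree as $a_1<b_1<a_2<b_2<\cdots$, with $a_l\in S$ and $b_l\in O$. The last $a_l$ may be unpaired. Let $\mu'=\rho\mu$, fix $y\in[0,1)$, and let $L=\{s:\rho(s)>y\}$, which is a lower set of scores.

We construct a hybrid portfolio $H$. It contains $S\cap O$, the unpaired college if there is one, and one college from each pair, chosen from the last pair to the first. When we reach pair $l$, let $T_l$ consist of the colleges after $a_l$ that are already in $H$, and let
\[
D_l(s)=u(T_l+b_l|s)-u(T_l+a_l|s).
\]
If $D_l\ge0$ on $L$, we choose $b_l$. Otherwise we choose $a_l$, and Lemma \ref{lem:swap} gives $D_l\le0$ outside $L$.

Transform $S$ into $H$ one pair at a time, starting from the last. A switch from $a_l$ to $b_l$ changes $u(\cdot|s)$ by $D_l(s)$ times the probability of rejection by the portfolio's colleges before $a_l$. Hence $u(H|s)\ge u(S|s)$ on $L$. Likewise, transform $O$ into $H$ by first adding the unpaired college, if any, and then switching pairs from the last. This shows that $u(H|s)\ge u(O|s)$ outside $L$. Since $O$ is optimal and $|H|=|S|$,
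\begin{align*}
\int_L[u(O|s)-u(S|s)]\,d\mu&\ge\int_L[u(O|s)-u(H|s)]\,d\mu\\
&\ge\int[u(O|s)-u(H|s)]\,d\mu\ \ge\ |O|-|S| .
\end{align*}
Integrating over $y$ gives $\int[u(O|s)-u(S|s)]\,d\mu'\ge|O|-|S|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:news}]
For a given $J$, part a) for all values of $v_e$ implies part b). Indeed, if $G_e(\mu';J)\ge0$, then $\int p_e\,d\mu'>0$, because otherwise the gain would be $-1$. After raising $v_e$ by any $\varepsilon>0$, the gain at $\mu'$ is positive, and by a) so is the gain at $\mu$. Now let $\varepsilon\to0$.

We prove a) by induction on $|J|$, assuming both parts for all smaller sets. List $e$ first and then $J$ by decreasing utility, with easier colleges first in case of ties within $J$. In this proof, portfolios are subsets of this list, and ``before'', ``after'' and ``leads'' refer to it.

Suppose that $G_e(\mu;J)\le0<G_e(\mu';J)$, where $\mu'=\rho\mu$. Let $\mu_\lambda=(1-\lambda)\mu+\lambda\mu'$. Each $N(T|\mu_\lambda)$ is affine in $\lambda$. Let $\lambda^*<1$ be the largest $\lambda\in[0,1]$ with $G_e(\mu_\lambda;J)\le0$, and put $\bar\mu=\mu_{\lambda^*}$. Then $G_e(\bar\mu;J)=0$. Moreover, $\mu'\preceq\bar\mu$, because $\rho/(1-\lambda^*+\lambda^*\rho)$ is nonincreasing with values in $[0,1]$. As there are finitely many portfolios, some $S\ni e$ is optimal at $\bar\mu$ and is strictly better than every portfolio without $e$ for all $\lambda$ slightly above $\lambda^*$.

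It suffices to find a portfolio $O\not\ni e$ that is optimal at $\bar\mu$ and is led by $S$. Then $O$ is at least as good as $S$ at $\lambda^*$ and, by Lemma \ref{lem:lead}, at $\lambda=1$. Hence it is at least as good in between, a contradiction.

For a portfolio $T$ and a college $j$, let $\nu_T^j$ be $\bar\mu$ multiplied by $q_i$ for all $i\in T$ before $j$. Let $G_j$ denote the gain \eqref{eq:G} relative to the set of colleges after $j$. By backward induction, $T$ is optimal at $\bar\mu$ if and only if $G_j(\nu_T^j)\ge0$ for all $j\in T$ and $G_j(\nu_T^j)\le0$ for all $j\notin T$. We construct $O$ by going down the list. We skip $e$, and at each later college we make an optimal decision, copying the decision of $S$ whenever it is optimal. Then $O$ is optimal at $\bar\mu$.

\emph{Claim. If $T$ is optimal at $\bar\mu$, $a\notin T$, $b\in T$, and $a$ is before $b$, then $q_b\nu_T^b\preceq q_a\nu_T^b$.}

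If $b$ is easier than $a$, this follows from \eqref{eq:order}. Let $b$ be harder. Since applications are costly, $v_a\ge v_b>0$. Compare $T$ with $T-b+a$, coupling the decisions so that $a$ admits whenever $b$ does. The best offer from $T-b+a$ is never worse. It is strictly better if all colleges of $T$ before $b$ reject, $a$ admits, $b$ rejects, and all colleges of $T$ after $b$ with utility $v_a$ reject. By optimality of $T$, this event has measure zero. The last-mentioned colleges are tied with $b$ and therefore harder than $b$, so they reject with positive probability wherever $p_a>p_b$. It follows that $(p_a-p_b)\nu_T^b=0$. Thus $q_b\nu_T^b=q_a\nu_T^b$, which proves the claim.

We now verify an invariant along the list. Let $a$ be the last college before $j$ on which $S$ and $O$ disagree, let $X\in\{S,O\}$ contain $a$, and let $Y$ be the other portfolio. Then
\begin{equation}\label{eq:inv}
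q_a\nu_Y^j\preceq\nu_X^j\preceq\nu_Y^j .
\end{equation}
This holds directly after $e$, and it is preserved at colleges on which the portfolios agree.

Let $b$ be the next disagreement, and suppose that $b\in X$. If $X=S$, then $G_b(\nu_S^b)\ge0$, so $G_b(\nu_O^b)\ge0$ by \eqref{eq:inv} and part b) of the induction hypothesis. If $X=O$, then $G_b(\nu_S^b)\le0$, so $G_b(\nu_O^b)\le0$ by part a). In both cases $O$ would have copied $S$. Therefore $b\in Y$. By \eqref{eq:inv} and the claim applied to $Y$,
\[
q_b\nu_X^b\preceq q_b\nu_Y^b\preceq q_a\nu_Y^b\preceq\nu_X^b .
\]
This is the invariant after $b$, with the roles of $X$ and $Y$ exchanged. Hence the disagreements alternate, and $S$ leads $O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cheap}]
Suppose that $x_i$ is being raised in stage $j$. Colleges after $j$ are empty. A college in $\{i+1,\dots,j\}$ is full if it is easier than $i$. It is empty if it is harder, because $i$ has always taken precedence over it. Thus all colleges after $i$ are full or empty, and raising $x_i$ only adds $i$ to the portfolios of more tickets. Consequently, no $F_l(x)$ ever decreases, and $F_j(x)$ grows continuously and piecewise linearly. It equals $F_j(\mathcal C)\ge g_j$ once $1,\dots,j$ are full. So the procedure is well defined and its output $x$ reaches $g$. We may assume $x\ne0$.

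\emph{Step 1: Blocks.}
There are $0=j_0<j_1<\dots<j_n\le m$ and colleges $i_r\in B_r:=\{j_{r-1}+1,\dots,j_r\}$ with the following properties.
\begin{itemize}
\item[(i)] $x_{i_r}>0$. Colleges in $B_r$ are full if they are easier than $i_r$ and empty if they are harder. Colleges after $j_n$ are empty.
\item[(ii)] $i_r$ is harder than $i_{r+1}$.
\item[(iii)] The last change to any of $x_1,\dots,x_{j_r}$ is an increase of $x_{i_r}$ that ends stage $j_r$. In particular, $F_{j_r}(x)=g_{j_r}$.
\end{itemize}
We construct the blocks from the last one. Let $i$ be the last college raised, and let $j$ be the stage in which this last increase occurs. Let $j'$ be the last stage in which a college harder than $i$ is raised, with $j'=0$ if there is none. As $i$ is not full before its last increase, $j'<i$. We take $\{j'+1,\dots,j\}$ as the last block and $i$ as its distinguished college, so that (i) and (iii) hold for it.

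If $j'>0$, let $i'$ be the last college raised in stage $j'$. Within a stage, colleges are raised from easier to harder, so $i'$ is harder than $i$. At the end of stage $j'$, all colleges up to $j'$ that are easier than $i'$ are full. Afterwards, only $i$ and colleges easier than $i$ are raised. Hence $x_1,\dots,x_{j'}$ never change again, and we repeat the construction for the procedure stopped after stage $j'$.

\emph{Step 2: Beliefs.}
Let $z_r=x_{i_1}+\dots+x_{i_r}$ and $z_0=0$. All other coordinates of $x$ are integers, so ticket $t$ applies to $i_r$ if and only if $(z_{r-1},z_r]$ meets $t+\mathbb Z$. Define functions of the score by $h_\theta=q_{i_r}$ for $\theta\in(z_{r-1},z_r]$, $h_\theta=1$ for $\theta\le0$, and
\[
P_\theta=h_{\theta-1}h_{\theta-2}\cdots\qquad(\theta\le z_n+1).
\]
By (ii) and \eqref{eq:order},
\begin{equation}\label{eq:queue}
P_{\theta'}\preceq P_\theta\qquad\text{for }\theta\le\theta'.
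\end{equation}
Let $Q_r$ be the product of $q_l$ over the full colleges $l\le j_r$ other than $i_1,\dots,i_r$, and put
\[
\mu_r=Q_rP_{z_r}\pi .
\]

Order $B_r$ from easiest to hardest. By (i), every ticket applies to an initial segment. For $e\in B_r$, let $\nu_e(t)$ be the belief obtained from $\pi$ after rejections by the colleges of $S_x(t)$ in earlier blocks and by all colleges in $B_r$ that are easier than $e$. We claim that
\begin{equation}\label{eq:compare}
\mu_r\preceq\nu_e(t)\ \text{ if }e\in S_x(t),\qquad \nu_e(t)\preceq\mu_r\ \text{ if }e\notin S_x(t).
\end{equation}
Let $\theta$ be the point of $t+\mathbb Z$ in $(z_{r-1},z_{r-1}+1]$. Then $z_r-1<\theta\le z_r+1$ and $\nu_{i_r}(t)=Q_rP_\theta\pi$. The ticket applies to $i_r$ if and only if $\theta\le z_r$, so \eqref{eq:queue} gives \eqref{eq:compare} for $e=i_r$.

If $e$ is harder than $i_r$, then $\nu_e(t)\preceq Q_rq_{i_r}P_\theta\pi$. We have $q_{i_r}P_\theta\preceq P_\theta\preceq P_{z_r}$ if $\theta>z_r$, and $q_{i_r}P_\theta=P_{\theta+1}\preceq P_{z_r}$ otherwise. If $e$ is easier than $i_r$, let $Q'$ be the product $Q_r$ without the factor $q_e$. Then
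\[
\mu_r=Q'q_eP_{z_r}\pi\preceq Q'q_{i_r}P_{z_r}\pi=Q'P_{z_r+1}\pi\preceq Q'P_\theta\pi\preceq\nu_e(t).
\]
This proves \eqref{eq:compare}.

Let $t_r\in(0,1]$ be the ticket congruent to $z_r$ modulo one. It is the last ticket to receive $i_r$, and $\nu_{i_r}(t_r)=\mu_r$. On the final linear piece of stage $j_r$, the slope of $F_{j_r}(x)$ is therefore $\int p_{i_r}\,d\mu_r$. Since the stage ends as soon as $g_{j_r}$ is attained,
\begin{equation}\label{eq:slope}
\int p_{i_r}\,d\mu_r>0 .
\end{equation}

\emph{Step 3: Auxiliary utilities.}
We assign a common utility $w_r$ to the colleges in $B_r$, where $w_1\ge\dots\ge w_n\ge0$, and utility $w_{n+1}=0$ to the colleges after $j_n$. For the rest of this proof, $N$, $V$ and $G$ refer to these utilities. Let $J_r=\{j_r+1,\dots,m\}$. We choose $w_n,\dots,w_1$ in turn such that:
\begin{itemize}
\item[(A$_r$)] $G_{i_r}(\mu_r;J_r)=0$.
\item[(B$_r$)] For every $t$, the portfolio $S_x(t)\cap J_{r-1}$ attains $V_{J_{r-1}}$ at the belief obtained from $\pi$ after rejections by $S_x(t)\setminus J_{r-1}$.
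\end{itemize}
Statement (B$_{n+1}$) holds because the colleges in $J_n$ are worthless and empty. Suppose that the construction is complete for the blocks after $B_r$.

By \eqref{eq:G} and \eqref{eq:slope}, $G_{i_r}(\mu_r;J_r)$ is affine and strictly increasing in $w_r$. To obtain (A$_r$) with $w_r\ge w_{r+1}$, it suffices to show that this gain is nonpositive at $w_r=w_{r+1}$. For $r=n$ it equals $-1$.

For $r<n$, ticket $t_r$ enters $B_{r+1}$ with belief $q_{i_r}\mu_r$. At this belief, some optimal $T\subseteq J_r$ omits $i_{r+1}$. Indeed, if $x_{i_{r+1}}<1$, the ticket's own continuation omits $i_{r+1}$ and is optimal by (B$_{r+1}$). If $x_{i_{r+1}}=1$, then $t_r=t_{r+1}$, and by (A$_{r+1}$) it is equally good to drop $i_{r+1}$ from that continuation and reoptimize within $J_{r+1}$. At $w_r=w_{r+1}$, property (ii) now gives
\[
G_{i_r}(\mu_r;J_r)=N(T+i_r|\mu_r)-V_{J_r}(\mu_r)\le N(T+i_{r+1}|\mu_r)-V_{J_r}(\mu_r)\le0 .
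\]
We fix $w_r$ such that (A$_r$) holds.

To prove (B$_r$), fix a ticket $t$. All colleges in $B_r$ have the same utility, so among subsets of $B_r$ of a given size it is best to choose the easiest colleges. We thus only need to compare initial segments, each followed by an optimal continuation in $J_r$. Extending a segment by the next college $e$ changes the net payoff by $G_e(\nu_e(t);J_r)$. If $e\in S_x(t)$, then $e$ equals $i_r$ or is easier, so
\[
G_e(\nu_e(t);J_r)\ge G_{i_r}(\nu_e(t);J_r)\ge0
\]
by \eqref{eq:compare}, (A$_r$) and Proposition \ref{prop:news}b. If $e\notin S_x(t)$, then $e$ equals $i_r$ or is harder, and Proposition \ref{prop:news}a gives
\[
G_e(\nu_e(t);J_r)\le G_{i_r}(\nu_e(t);J_r)\le0 .
\]
Hence the ticket's segment is optimal. Its continuation is optimal by (B$_{r+1}$), which proves (B$_r$).

\emph{Step 4: Comparing costs.}
By (B$_1$), every $S_x(t)$ maximizes
\[
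N(S|\pi)=\sum_{r=1}^n(w_r-w_{r+1})F_{j_r}(S)-|S|
\]
over all portfolios. By (iii), the maximum equals $\sum_r(w_r-w_{r+1})g_{j_r}-y_m$. Any lottery that reaches $g$ has an expected net payoff of at least $\sum_r(w_r-w_{r+1})g_{j_r}-\mathbb E|S|$. Therefore $\mathbb E|S|\ge y_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg}]
Let $Z$ be the product of all denominators in the input. All $F_j(S)$ and $U(S)$ are multiples of $1/Z$ and can be computed in polynomial time.

We first check that the filling procedure runs in polynomial time on a rational target $g$. Let $Z'$ be $Z$ times the product of the denominators of $g$. Each stage raises at most $m$ colleges. Along each increase, $F_j(x)$ has at most $m+1$ linear pieces, with slopes of the form $F_j(S+i)-F_j(S)\in\{0,1/Z',\dots,1\}$. Suppose that all coordinates of $x$ are multiples of $1/M$ at the start of a stage. The same then holds at each breakpoint, where $F_j(x)$ is a multiple of $1/(Z'M)$. If the final piece has slope $l/Z'$, it is followed for a length that is a multiple of $1/(lM)$. Thus each stage multiplies the common denominator by at most $Z'$, and all numbers have polynomial length.

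We use the following result on optimization from a membership oracle \citep[Section 4.3]{gls}. Let $K\subset\mathbb R^m$ be compact and convex, with $B(a,1)\subseteq K\subseteq B(a,R)$ for given rational $a$ and $R$, where $B$ denotes a closed Euclidean ball. Given a membership oracle for $K$, a rational vector $d$ and a rational $\varepsilon\in(0,1)$, a deterministic algorithm finds a rational $g$ within distance $\varepsilon$ of $K$ such that $d\cdot g\ge d\cdot g'-\varepsilon$ whenever $B(g',\varepsilon)\subseteq K$. Its running time is polynomial in $m$ and the encoding lengths of $a$, $R$, $d$ and $\varepsilon$.

Let $K$ be the set of targets in $[-2,1]^m$ that some lottery reaches at cost at most $k$. It is a polytope containing $[-2,0]^m$, so we can take $a=(-1,\dots,-1)$ and $R=2m$. By Proposition \ref{prop:cheap}, a point of $[-2,1]^m$ belongs to $K$ if and only if it is feasible and the filling procedure ends with $y_m\le k$. This is a polynomial-time membership test.

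Let $d_j=v_j-v_{j+1}\ge0$, so that $d\cdot a=-v_1$, and let $g$ be the output of the algorithm. If $S^*$ is optimal for budget $k$, then $g^*=(F_j(S^*))_j\in K$ and $d\cdot g^*=W(k)\le v_1$. The $\varepsilon$-ball around $(1-\varepsilon)g^*+\varepsilon a$ lies in $K$, so $d\cdot g\ge W(k)-\varepsilon(2v_1+1)$. Put $\hat g=(1-\varepsilon)g+\varepsilon a$. Writing $g=g_0+\xi$ with $g_0\in K$ and $\|\xi\|\le\varepsilon$, we see that $\hat g$ is a convex combination of $g_0$ and $a+(1-\varepsilon)\xi/\varepsilon\in B(a,1)$. Hence
\[
\hat g\in K\qquad\text{and}\qquad d\cdot\hat g\ge W(k)-\varepsilon(4v_1+1).
\]

Run the filling procedure on $\hat g$. Since $y_m\le k$, each of the at most $m+1$ resulting portfolios has size at most $k$. By \eqref{eq:U}, the best of them has expected utility at least $d\cdot\hat g$. For $\varepsilon=1/(2Z(4v_1+1))$, this exceeds $W(k)-1/Z$, so that portfolio is optimal.
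\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
a) Flip a fair coin between optimal portfolios for budgets $k-1$ and $k+1$, and take $g_j=\mathbb EF_j(S)$. By Proposition \ref{prop:cheap}, a round-robin lottery reaches $g$ with $y_m\le k$. All its portfolios have size at most $k$, so $W(k)\ge(W(k-1)+W(k+1))/2$.

b) Do the same for budgets $k$ and $k+1$. The round-robin lottery has $y_m\le k+1/2$ and expected utility at least $(W(k)+W(k+1))/2$. Its portfolios have size at most $k+1$, and size $k+1$ has probability at most $1/2$. As $W(k+1)>W(k)$, this probability must equal $1/2$. So the sizes are $k$ and $k+1$, and every portfolio in the lottery must be optimal for its size. The larger portfolios lead the smaller ones, which gives the stated inequalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Finding a maximum cut in a simple unweighted graph is NP-hard \citep{gjs}. Take a graph with vertices $1,\dots,n$ and $h\ge1$ edges. Let the score be uniform on $\{1,\dots,4h\}$, and give each edge its own group of four consecutive scores. For a vertex $l$, let $e_l(s)$ take the values $1,-1,-1,1$ on the group of each edge incident to $l$, and zero elsewhere. Then $\mathbb Ee_l=\mathbb E[se_l]=0$. For $l\ne l'$, $\mathbb E[e_le_{l'}]$ equals $1/h$ if the vertices are adjacent and zero otherwise.

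There are $2n$ colleges and the budget is $n$. Put $M=100n^3h^3$, $\delta=M^{-6}$, $b_1=0$ and $b_{j+1}=b_j+2n-j-1$. Define
\begin{gather*}
a_j(s)=M+2j+2(s-\mathbb Es)+(-1)^je_{\lceil j/2\rceil}(s),\\
p_j=\delta a_j,\qquad v_j=\frac{1+\delta b_j}{M+2j}.
\end{gather*}
We have $0<a_j\le2M$ and $0\le b_j\le2n^2$. The probabilities lie in $(0,1)$ and are nondecreasing in $j$ and $s$, and the utilities are positive and decreasing in $j$. All numerators and denominators are polynomially bounded.

Every additional application raises $U$, so an optimal portfolio has the form $S=\{j_1<\dots<j_n\}$. Expanding
\[
U(S)=\sum_{l'}v_{j_{l'}}\,\mathbb E\Big[p_{j_{l'}}\prod_{l<l'}(1-p_{j_l})\Big]
\]
in $\delta$ gives $|U(S)-n\delta-\delta^2\Psi(S)|\le8M^2n^3\delta^3\le\delta^2/M^3$, where
\[
\Psi(S)=-M\binom n2+\sum_{l=1}^n\big[b_{j_l}-2(n-l)j_l\big]-\sum_{l<l'}\frac{\operatorname{Cov}(a_{j_l},a_{j_{l'}})}{M+2j_{l'}} .
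\]

Raising $j_l$ from $j$ to $j+1$ changes the $l$-th bracket by $2l-1-j$. The bracket is therefore maximal exactly for $j_l\in\{2l-1,2l\}$, and any other choice loses at least one. Each covariance is at most $16h^2$ in absolute value, so the last sum is less than $1/4$ in absolute value. Thus any portfolio with $j_l\in\{2l-1,2l\}$ for all $l$ exceeds any other portfolio of size $n$ by at least $1/2$ in $\Psi$.

Such portfolios correspond to the partitions of the vertices, according to the parity of $j_l$. If the partition cuts $\kappa$ edges, then
\[
\sum_{l<l'}\operatorname{Cov}(a_{j_l},a_{j_{l'}})=4\binom n2\operatorname{Var}(s)+\frac{h-2\kappa}{h}.
\]
Replacing each denominator $M+2j_{l'}$ by $M$ changes $\Psi$ by at most $32n^3h^2/M^2<1/(3hM)$. Up to this error, $\Psi$ equals a constant plus $2\kappa/(hM)$. Hence a maximum cut exceeds every smaller cut by more than $1/(hM)$ in $\Psi$. Since $1/(hM)>2/M^3$, every optimal portfolio corresponds to a maximum cut.
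\end{proof}

\end{document}
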